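\documentclass[a4paper, 11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\GW{\mathbf{GW}}
\newcommand\rt{\text{\o}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\newcommand\hausd{\dim_{\mathrm{H}}}

\title{Short proofs for the invariant measures and the dimension drop of
harmonic measures on marked Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rousselin showed that a flow rule on marked Galton-Watson trees has an
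explicit invariant measure when its weights obey a recursion with three
algebraic properties. We prove this theorem in full generality by reading one
first-generation identity forwards and then backwards, with no auxiliary tree
and no rearrangement of subtrees. We then derive the dimension drop from the
invariant density itself and the inequality $\log y\leq y-1$, instead of
comparing with a limit uniform measure. This gives one short proof of the
dimension formulas and of the dimension drop, both for the $\lambda$-biased
random walk and for trees with recursive lengths. In the second model it
removes two integrability assumptions.
\end{abstract}

\noindent\emph{Keywords:} Galton-Watson tree, flow rule, invariant measure,
harmonic measure, Hausdorff dimension, relative entropy.

\noindent\emph{AMS 2010 subject classifications:} Primary 60J80, 37A50;
secondary 60J50, 28A78.

\section{Introduction}

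Let a transient nearest-neighbour random walk start from the root of an
infinite leafless tree. It escapes along a single ray, and the law of that ray
is the \emph{harmonic measure} on the boundary of the tree. Once the boundary
carries a metric, one can ask how small a set of full harmonic measure can be.
There is a \emph{dimension drop} when some such set has smaller Hausdorff
dimension than the boundary.

For Galton-Watson trees, the drop was established by Lyons, Pemantle and Peres,
in \cite{LPP95} for the simple random walk and in \cite{LPP96} for the
$\lambda$-biased walk. Curien and Le Gall \cite{CLG} and Lin \cite{Lin14}
obtained it for trees with random edge lengths, which arise as limits of
reduced critical trees. All these works rest on an invariant measure for the
environment seen along the harmonic ray.

Rousselin \cite{Rou} found a general source of such measures. Attach i.i.d.\
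marks to the vertices and a weight $\phi$ to every marked tree, and build a ray
by repeatedly choosing a child with probability proportional to the weight of
its subtree. Suppose that $\phi=h(\Gamma,S)$, where $\Gamma$ is the mark of the
root and $S$ is the total weight of the subtrees of its children. The central
result of that paper, \cite[Theorem~3.2]{Rou}, states that under three algebraic
assumptions on $h$, an invariant density is proportional to $\kappa(\phi)$,
where $\kappa(u)=\E[h(u,S)]$.

Our first aim is a simpler proof of this theorem, given in
Section~\ref{sec:invariant}. The shortest earlier proof that we know is Lin's
\cite[Section~4]{Lin19}, which covers the $\lambda$-biased walk. It follows the
same pattern as the general proof in \cite{Rou}. One introduces a further
independent tree, reduces to the first child by exchangeability, puts the new
tree in the place of that child, and undoes the reduction by exchangeability
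again. We need none of these four steps. We work with a single tree and use
only that the subtree of a child is independent of the rest. The algebraic
identities are those of \cite{Rou}, and the reduction of invariance to an
equation in one real variable already appears, for a particular model, in
\cite[Proposition~8]{Lin14}.

Our second aim is to shorten the way from the invariant measure to the
dimension drop. The route of \cite{LPP95}, followed in \cite{Rou}, is to
construct a limit uniform measure for each metric and to compare the harmonic
measure with it. In \cite{Rou} this calls on the Seneta--Heyde theorem for one
metric and on a limit theorem for age-dependent processes for the other. In
Section~\ref{sec:dimension} we compare the invariant density at the root with
its value at the chosen child. This expresses the loss of dimension as a
relative entropy, for both metrics at once. The argument adapts the classical
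comparison of Jacobians in the variational principle (see \cite{Led}).

Section~\ref{sec:harmonic} applies these results to a family of electrical
networks which contains both models of \cite{Rou}. We recover Theorems~4.1,
5.2 and~5.8 of that paper. The last two assume that $\kappa(\phi)$ is
integrable, and the last one also assumes an $x\log x$ moment for the
reproduction law. We show that the first assumption always holds, and we do not
use the second.

No result of \cite{Rou} is used. The proof of the main theorem needs only the
definitions of Section~\ref{sec:trees}.

\section{Marked Galton-Watson trees and their flow rules}

\subsection{Trees, weights and invariant measures}\label{sec:trees}

Vertices are finite words of positive integers, and $\rt$ is the root. We write
$|x|$ for the height of $x$, $x_*$ for its parent, and $y\preceq x$ (or
$y\prec x$) when $y$ is an ancestor (or a strict ancestor) of $x$. The marked
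subtree of $t$ rooted at $x$ is $t[x]$. A ray $\xi=(\xi_n)_{n\geq0}$ is an
infinite line of descent from $\xi_0=\rt$. The set of rays is $\partial t$, and
the cylinder $[x]$ consists of the rays through $x$.

Throughout, $T$ is a Galton-Watson tree whose vertices carry i.i.d.\
non-negative marks $\Gamma_x$, independent of its shape, and $\GW$ is its law.
Let $\nu$ be the number of children of the root and $\Gamma=\Gamma_\rt$. As in
\cite{Rou}, we assume
\[
  \P(\nu=0)=0,\qquad \P(\nu=1)<1,\qquad m:=\E[\nu]<\infty .
\]
The \emph{branching property} says that $\nu$ and $\Gamma$ are independent and
that, given them, $T[1],\dots,T[\nu]$ are independent with law $\GW$.

A \emph{weight} is a measurable function $\phi$ of a marked tree, with values
in $(0,\infty)$ almost surely. We abbreviate
\[
  \phi=\phi(T),\qquad \phi_i=\phi(T[i]),\qquad S=\phi_1+\dots+\phi_\nu .
\]
The associated \emph{flow rule} $\Theta$ is given by
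\[
  \Theta_T(i)=\phi_i/S,\qquad \Theta_T(xy)=\Theta_T(x)\,\Theta_{T[x]}(y).
\]
We identify $\Theta_T$ with the probability measure on $\partial T$ giving mass
$\Theta_T(x)$ to $[x]$, and we let $\Xi$ be a ray with conditional law
$\Theta_T$ given $T$.

If $\mu$ is a probability measure with density $\rho$ with respect to $\GW$, we
put $\E_\mu[X]=\E[\rho(T)X]$ and define $\P_\mu$ accordingly. We call $\mu$
\emph{invariant} if $T[\Xi_1]$ has law $\mu$ under $\P_\mu$. The law of
$(T,\Xi)$ under $\P_\mu$ is then preserved by the shift $\sigma$, which replaces
$T$ by $T[\Xi_1]$ and $\Xi$ by its part in that subtree.

\subsection{Metrics and dimensions on the boundary}\label{sec:metrics}

Fix a measurable function $\ell$ with values in $(0,1)$, and put
$L_x=\ell(\Gamma_x)$ and $L=L_\rt$. For distinct rays with last common vertex
$\xi\wedge\eta$, set
\[
  d_\ell(\xi,\eta)=r(\xi\wedge\eta),
  \qquad\text{where}\quad r(x)=\prod_{y\preceq x}L_y .
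\]
This is an ultrametric. As $m>1$, there is a unique $\alpha>0$ such that
\begin{equation}\label{eq:alpha}
  m\,\E[L^\alpha]=1 .
\end{equation}
The choice $\ell\equiv e^{-1}$ gives a constant multiple of the \emph{natural
metric} $e^{-|\xi\wedge\eta|}$, and then $\alpha=\log m$.

A probability measure $\theta$ on $\partial T$ is \emph{exact-dimensional of
dimension $\delta$} if, for $\theta$-almost every $\xi$, the closed balls
satisfy $\log\theta(B(\xi,\varepsilon))/\log\varepsilon\to\delta$ as
$\varepsilon\downarrow0$. In that case $\delta$ is the least Hausdorff dimension
of a Borel set of full measure. This is Billingsley's lemma (see
\cite[Lemma~4.1]{LPP95}), whose usual proof applies because two balls are
either nested or disjoint.

\subsection{Ergodic lemmas}

The following facts are essentially in \cite[Sections~5 and~6]{LPP95}. We
include the proofs, which are short.

\begin{lemma}\label{lem:siblings}
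If $F$ is measurable and $F(T[1])=F(T[2])$ almost surely on $\{\nu\geq2\}$, then
$F(T)$ is almost surely constant.
\end{lemma}
\begin{proof}
Given $\nu\geq2$, these are two independent copies of $F(T)$ which are almost
surely equal.
\end{proof}

In the next two lemmas, $\mu$ is invariant and its density is almost surely
positive. Every child is chosen with positive probability. So a property that
holds $\P_\mu$-almost surely for $(T,\Xi_1)$ holds $\P$-almost surely for all
the pairs $(T,i)$, $i\leq\nu$.

\begin{lemma}\label{lem:ergodic}
The shift is ergodic under $\P_\mu$.
\end{lemma}
\begin{proof}
Let $A$ be a shift-invariant event and $g(t)=\Theta_t\{\xi:(t,\xi)\in A\}$. Then
$g(T[\Xi_n])=\P_\mu(A\mid T,\Xi_n)$ converges to $\mathbf 1_A$ by L\'evy's
zero-one law. The increments of this sequence tend to $0$ and all have the same
law, so they vanish. Hence $g(T)=\mathbf 1_A$ and $g(T[i])=g(T)$ for all
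$i\leq\nu$, almost surely. By Lemma~\ref{lem:siblings}, $g(T)$ is constant.
\end{proof}

By truncation, Birkhoff's theorem holds for every real function whose
expectation exists in $[-\infty,\infty]$. We use it in this form.

\begin{lemma}\label{lem:coboundary}
Let $X$, $X'$, $G$ be real measurable functions of $(T,\Xi)$ with
$X-X'=G\circ\sigma-G$. If $\E_\mu[X]$ and $\E_\mu[X']$ exist in
$[-\infty,\infty]$, they are equal.
\end{lemma}
\begin{proof}
The Birkhoff averages of $X$ and $X'$ converge almost surely to these
expectations. Their difference $(G\circ\sigma^n-G)/n$ tends to $0$ in
probability, hence almost surely along a subsequence.
\end{proof}

\section{Invariant measures under algebraic assumptions}\label{sec:invariant}

Let the marks and the weight take their values in an interval
$J\subset(0,\infty)$. Let $h:J\times J\to J$ be measurable, write
$u*v=h(u,v)$, and assume that $\phi=\Gamma*S$ almost surely. The assumptions of
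\cite{Rou} are that $*$ is commutative and associative, and that
\begin{equation}\label{eq:summand}
  \frac{u}{u+a}\,\bigl((u+a)*v\bigr)=\frac{v}{v+a}\,\bigl(u*(v+a)\bigr)
  \qquad(u,v\in J,\ a\geq0).
\end{equation}
This is the condition called ``position of summand'' there, multiplied by $uv$.
It is trivial for $a=0$, and it presupposes that $J$ is unbounded above. For
$u\in J$, let
\[
  \kappa(u)=\E[u*S].
\]

\begin{theorem}[{\cite[Theorem~3.2]{Rou}}]\label{thm:main}
If $C:=\E[\kappa(\phi)]$ is finite, then the probability measure with density
$\kappa(\phi)/C$ with respect to $\GW$ is invariant.
\end{theorem}

\begin{proof}
Define a measure on $[0,\infty)$ by
$\pi(A)=\E\sum_{i\leq\nu}\mathbf 1_{\{S-\phi_i\in A\}}$. Given $\nu$, for each
$i\leq\nu$, the variables $T[i]$, $\Gamma$ and $S-\phi_i$ are independent. So
we have the usual many-to-one formula: for measurable $F\geq0$,
\begin{equation}\label{eq:many}
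  \E\sum_{i\leq\nu}F(T[i],\Gamma,S-\phi_i)
  =\iint\E[F(t,\Gamma,a)]\,\pi(\mathrm{d}a)\,\GW(\mathrm{d}t).
\end{equation}
For measurable $f\geq0$, it gives
\[
  \E\bigl[\kappa(\phi)f(T[\Xi_1])\bigr]
  =\E\sum_{i\leq\nu}f(T[i])\,\frac{\phi_i}{S}\,\kappa(\Gamma*S)
  =\E\bigl[K(\phi)f(T)\bigr],
\]
where
\[
  K(u)=\int\frac{u}{u+a}\,\E\bigl[\kappa(\Gamma*(u+a))\bigr]\,\pi(\mathrm{d}a).
\]
It remains to see that $K=\kappa$. Since $\Gamma$ and $S$ are independent,
$\E[\kappa(\Gamma*v)]=\E[\Gamma*v*S]=\E[v*\phi]$ for every $v\in J$. Using this,
then \eqref{eq:summand}, then \eqref{eq:many} from right to left, we get
\begin{align*}
  K(u)
  &=\int\E\Bigl[\frac{u}{u+a}\,\bigl((u+a)*\phi\bigr)\Bigr]\pi(\mathrm{d}a)
   =\int\E\Bigl[\frac{\phi}{\phi+a}\,\bigl(u*(\phi+a)\bigr)\Bigr]\pi(\mathrm{d}a)\\
  &=\E\sum_{i\leq\nu}\frac{\phi_i}{S}\,(u*S)=\kappa(u).\qedhere
\end{align*}
\end{proof}

\begin{remark}
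All the integrands are non-negative, so the finiteness of $C$ serves only to
normalize the measure. Commutativity is in fact a consequence of
\eqref{eq:summand}, as one sees by taking $u=v$.
\end{remark}

\section{Dimension of a flow rule with an invariant density}\label{sec:dimension}

In this section $\phi$ is any weight, and $\mu$ is an invariant probability
measure with an almost surely positive density $\rho$. With $L$ and $\alpha$ as
in Section~\ref{sec:metrics}, set
\[
  H=\E_\mu[-\log\Theta_T(\Xi_1)],\qquad
  \chi=\E_\mu[-\log L]\in(0,\infty],\qquad
  Y=\frac{L^\alpha\,\rho(T[\Xi_1])}{\Theta_T(\Xi_1)\,\rho(T)} .
\]

\begin{proposition}[dimension and entropy deficit]\label{prop:deficit}
We have $H\leq\log m$. Almost surely, $\Theta_T$ is exact-dimensional for
$d_\ell$, of dimension $H/\chi\leq\alpha$. The equality $H/\chi=\alpha$ holds if
and only if $Y=1$ almost surely, and in that case $\rho(T)/\phi(T)$ is almost
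surely constant.
\end{proposition}

\begin{proof}
By the branching property and \eqref{eq:alpha},
\[
  \E_\mu[Y]=\E\sum_{i\leq\nu}L^\alpha\rho(T[i])=m\,\E[L^\alpha]=1 .
\]
Since $\log y\leq y-1$, with equality only at $y=1$, the expectation
$\E_\mu[\log Y]$ exists in $[-\infty,0]$ and vanishes exactly when $Y=1$ almost
surely. Now $\log Y$ differs from $-\log\Theta_T(\Xi_1)+\alpha\log L$ by
$G\circ\sigma-G$, where $G=\log\rho(T)$. Lemma~\ref{lem:coboundary} therefore
gives
\begin{equation}\label{eq:deficit}
  H-\alpha\chi=\E_\mu[\log Y]\leq0,
\end{equation}
provided that $H$ or $\chi$ is finite. The choice $\ell\equiv e^{-1}$, for which
$\chi=1$, yields $H\leq\log m$. As $H$ does not depend on $\ell$,
\eqref{eq:deficit} holds for every $\ell$. Thus $H/\chi\leq\alpha$, with
equality if and only if $Y=1$ almost surely. In that case
\[
  \frac{\rho(T[i])}{\phi(T[i])}=\frac{\rho(T)}{L^\alpha S}
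  \qquad\text{for all } i\leq\nu,
\]
and Lemma~\ref{lem:siblings} shows that $\rho/\phi$ is constant.

Finally, by Birkhoff's theorem, almost surely
\[
  -\tfrac1n\log\Theta_T(\Xi_n)\to H,\qquad -\tfrac1n\log r(\Xi_n)\to\chi .
\]
For $r(\Xi_n)\leq\varepsilon<r(\Xi_{n-1})$, the ball $B(\Xi,\varepsilon)$ is the
cylinder $[\Xi_n]$. So $\log\Theta_T(B(\Xi,\varepsilon))/\log\varepsilon$ lies
between $\log\Theta_T(\Xi_n)/\log r(\Xi_n)$ and
$\log\Theta_T(\Xi_n)/\log r(\Xi_{n-1})$, and both tend to $H/\chi$.
\end{proof}

To speak of a dimension drop we must know that $\alpha$ is the dimension of the
boundary. This is a classical result on random recursive constructions
\cite{Fal,MW}. For completeness, we deduce it from the equality case above.

\begin{proposition}[dimension of the boundary]\label{prop:boundary}
Almost surely, $\hausd\partial T=\alpha$ for the metric $d_\ell$.
\end{proposition}

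\begin{proof}
The cylinder $[x]$ has diameter at most $r(x)$, and
$\E\sum_{|x|=n}r(x)^s=\E[L^s]\,(m\E[L^s])^n$ is summable in $n$ for $s>\alpha$.
Covering by the cylinders of height $n$ gives $\hausd\partial T\leq\alpha$.

For the lower bound, suppose first that $\nu$ is bounded. The martingale
$m\sum_{|x|=n}r(x)^\alpha$ has mean $1$. Its increments have variance
$O((m\E[L^{2\alpha}])^n)$, and $m\E[L^{2\alpha}]<1$. It thus converges in mean
square and almost surely, and its limit satisfies
\[
  \E[W(T)]=1,\qquad W(T)=L^\alpha\sum_{i\leq\nu}W(T[i]).
\]
The number $q=\P(W(T)=0)<1$ solves $q=\E[q^\nu]$, so $q=0$. Take $\phi=\rho=W$.
Then $\rho(T)\Theta_T(i)=L^\alpha\rho(T[i])$. Multiplying by $f(T[i])$, summing
over $i$ and taking expectations shows that $\rho$ is an invariant density. The
same identity says that $Y=1$. By Proposition~\ref{prop:deficit}, $\partial T$
carries a measure of dimension $\alpha$.

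In general, keep only the first $k\geq2$ children of every vertex. The resulting
subtree has offspring number $\min(\nu,k)$, and its parameter \eqref{eq:alpha}
tends to $\alpha$ as $k\to\infty$.
\end{proof}

\section{Harmonic measures for biased walks and recursive lengths}
\label{sec:harmonic}

\subsection{A common model}

Fix a real number $c$ and assume that $\Gamma>\max(c,0)$. Give the root a parent
$\rt_*$, and give the edge $(x_*,x)$ the resistance
\[
  \Gamma_x^{-1}\prod_{y\prec x}\bigl(1-c\,\Gamma_y^{-1}\bigr),\qquad x\in T,
\]
where the product runs over vertices of $T$. The random walk crosses edges with
probabilities inversely proportional to their resistances. Let $\phi$ be the
effective conductance from $\rt_*$ to infinity. We assume that the walk is
almost surely transient, that is, $\phi>0$.

If $c>0$, this is automatic. The resistances along any ray telescope to a sum of
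at most $1/c$, so $\phi\geq c$ by Rayleigh's monotonicity principle. The two
models of \cite{Rou} are the following.
\begin{itemize}
\item \emph{The $\lambda$-biased walk:} $\Gamma\equiv1$ and $c=1-\lambda$, with
  $0<\lambda<m$. The resistances are $\lambda^{|x|}$, and the walk is almost
  surely transient by \cite{Lyo}.
\item \emph{Recursive lengths:} $c=1$, with any law of $\Gamma$ on $(1,\infty)$.
\end{itemize}

The series and parallel laws give
\begin{equation}\label{eq:series}
  \frac1\phi=\frac1\Gamma+\frac{1-c/\Gamma}{S},
  \qquad\text{that is,}\qquad
  \phi=\Gamma*S\quad\text{with}\quad u*v=\frac{uv}{u+v-c}.
\end{equation}
On $J=(0,\infty)\cap[c,\infty)$ we have $u*v>0$ and
\begin{equation}\label{eq:bounds}
  c\leq u*v\leq\min(u,v),
\end{equation}
the first inequality being $(u-c)(v-c)\geq0$. In the variables $x=1/u$ and
$y=1/v$, the operation reads $x+y-cxy$, so it is commutative and associative. It
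satisfies \eqref{eq:summand}, since both sides equal $uv/(u+v+a-c)$.

The harmonic measure is the flow $\Theta_T$ associated with this weight $\phi$.
Indeed, the unit current through an edge is the expected net number of crossings
of that edge by the walk \cite[Chapter~2]{LP}. On a tree, this net number is $1$
if the edge lies on the exit ray and $0$ otherwise. At each vertex, the current
splits among the children in proportion to the conductances of their branches,
and these are the weights of their subtrees up to a common factor.

\subsection{Invariant measure, dimension and dimension drop}

Here $\kappa(u)=\E[uS/(u+S-c)]$.

\begin{lemma}\label{lem:finite}
We have $\E[\phi]<\infty$, and $c\leq\kappa(u)\leq m\,\E[\phi]$ for all
$u\in J$.
\end{lemma}
\begin{proof}
Let $b_k=\E[\min(\phi,k)]>0$. By \eqref{eq:bounds},
\[
  \min(\phi,k)\leq\min\Bigl(\Gamma,\sum_{i\leq\nu}\min(\phi_i,k)\Bigr).
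\]
Conditioning on $(\Gamma,\nu)$ gives $b_k\leq\E[\min(\Gamma,\nu b_k)]$, that is,
$1\leq\E[\min(\Gamma/b_k,\nu)]$. If $b_k$ tended to infinity, the right-hand
side would tend to $0$ by dominated convergence. Hence $\E[\phi]<\infty$. The
bounds on $\kappa$ follow from $c\leq u*S\leq S$.
\end{proof}

\begin{theorem}\label{thm:harmonic}
The constant $C=\E[\kappa(\phi)]$ is finite, and the measure $\mu$ with density
$\kappa(\phi)/C$ is invariant and ergodic for the harmonic flow rule. For every
$\ell$, the harmonic measure is almost surely exact-dimensional for $d_\ell$,
of dimension $H/\chi$, where
\begin{equation}\label{eq:H}
  H=\frac1C\,\E\Bigl[\kappa(\phi)\log\frac{1-c/\Gamma}{1-\phi/\Gamma}\Bigr],
  \qquad
  \chi=-\frac1C\,\E\bigl[\kappa(\phi)\log L\bigr].
\end{equation}
This dimension is strictly less than $\hausd\partial T=\alpha$, unless $\nu$ and
$\Gamma$ are both almost surely constant.
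\end{theorem}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:finite}, Theorem~\ref{thm:main}
and Lemma~\ref{lem:ergodic}. Since $\kappa>0$, Proposition~\ref{prop:deficit}
applies and gives the dimension $H/\chi$. The functions
\[
  -\log\Theta_T(\Xi_1)=\log\frac{S}{\phi(T[\Xi_1])}
  \qquad\text{and}\qquad \log\frac{S}{\phi}
\]
are non-negative, the second by \eqref{eq:bounds}. Lemma~\ref{lem:coboundary}
with $G=-\log\phi$ shows that $H=\E_\mu[\log(S/\phi)]$. By \eqref{eq:series},
$S/\phi=(1-c/\Gamma)/(1-\phi/\Gamma)$, which proves \eqref{eq:H}.

By Proposition~\ref{prop:boundary}, $\hausd\partial T=\alpha$. Suppose that
$H/\chi=\alpha$. Then $\kappa(\phi)/\phi$ is almost surely constant, by
Proposition~\ref{prop:deficit}. But $\kappa(u)/u=\E[S/(u+S-c)]$ is strictly
decreasing in $u$, so $\phi$ equals a constant $b$. Now \eqref{eq:series}
becomes
\[
  \nu\,(\Gamma-b)=\Gamma-c>0 .
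\]
Thus $\nu$ is a function of $\Gamma$. Being independent of $\Gamma$, it is
constant, equal to $m>1$, and then $\Gamma=(mb-c)/(m-1)$ is constant too.
\end{proof}

\subsection{The two models}

For the $\lambda$-biased walk, $\phi$ is the probability $\beta$ that the walk
started at $\rt$ never visits $\rt_*$. With the natural metric,
Theorem~\ref{thm:harmonic} gives the dimension
\[
  d_\lambda=\log\lambda-C^{-1}\,\E\bigl[\kappa(\beta)\log(1-\beta)\bigr],
  \qquad
  \kappa(u)=\E\Bigl[\frac{uS}{\lambda-1+u+S}\Bigr].
\]
This is \cite[Theorem~4.1]{Rou}, found independently in \cite{Lin19}. We also
recover the inequality $d_\lambda<\log m$ of \cite{LPP96} for non-constant
$\nu$.

For recursive lengths and the natural metric, the dimension is $H$, given by
\eqref{eq:H} with $c=1$. It is less than $\log m$ unless $\nu$ and $\Gamma$ are
both constant. This is \cite[Theorem~5.2]{Rou}, without the assumption
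$C<\infty$.

The length metric of \cite{Rou} is $d_\ell$ with $L=1-\Gamma^{-1}$. By
Lemma~\ref{lem:finite}, $\kappa$ is bounded and at least $1$, so $\chi$ is
infinite exactly when $\E[-\log(1-\Gamma^{-1})]$ is. In that case the dimension
of the harmonic measure is $0$. Otherwise it equals
\[
  \frac{H}{\chi}
  =\frac{\E\bigl[\kappa(\phi)\log(1-\Gamma^{-1}\phi)\bigr]}
        {\E\bigl[\kappa(\phi)\log(1-\Gamma^{-1})\bigr]}-1 .
\]
Unless $\nu$ and $\Gamma$ are both constant, the dimension is strictly less than
that of the boundary, which is the solution $\alpha$ of
$m\,\E[(1-\Gamma^{-1})^\alpha]=1$. This is \cite[Theorem~5.8]{Rou}, without the
assumptions $C<\infty$ and $\E[\nu\log\nu]<\infty$.

\end{document}
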